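\documentclass[11pt,a4paper]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\cU}{\mathcal U^{\alpha,\beta}}
\newcommand{\cR}{\mathcal R^{\alpha,\beta}}
\newcommand{\cT}{\mathcal T^{\alpha}_L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Exact minimax rates for volatility and time-changes\\ under noise and jumps}
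\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asset prices are commonly modelled by an It\=o semimartingale observed with
noise. We find the minimax rate for its spot and normalised volatility, for
every smoothness $\alpha>0$ and jump activity $\beta\in[0,2]$. In the model of
Bull (2014), the rate is
$n^{-\alpha/(4\alpha+2)}\vee(\sqrt n\log n)^{-(2-\beta)/2}$. If the jump measure
may vary arbitrarily in time, it is the same without the logarithm. We also
estimate the time-change of an arbitrary L\'evy process, which need not have a
Brownian part, at a rate which is minimax for symmetric stable processes. The
noise need only have bounded conditional variance, and for
$\alpha\ge\frac12$ the $L^2$ rates are attained adaptively.
\end{abstract}

\section{Introduction}

High-frequency prices exhibit stochastic volatility, jumps and microstructure
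noise. To estimate the first of these we must remove the other two, and it is
natural to ask how accurately this can be done.

We model the efficient log-price $X_t$, $t\in[0,1]$, as an It\=o semimartingale
with drift $b_t$, volatility $c_t$ and jump measure $\nu_t$. Its spot
characteristic exponent is thus
\begin{equation}\label{eq:sm}
\theta_t(v)=ib_tv-\tfrac12c_tv^2+\vartheta_t(v),\qquad
\vartheta_t(v)=\int_\R(e^{ivx}-1-ivx1_{\abs x<1})\,\nu_t(dx).
\end{equation}
We observe
\[
Y_j=X_{j/n}+\eps_j,\qquad j=0,\dots,n-1,
\]
with conditionally centred errors $\eps_j$. Our targets are $c_t$, its integral
$V=\int_0^1c_t\,dt$, and the normalised volatility $r_t=c_t/V$.

We also consider the time-changed L\'evy model, in which
\begin{equation}\label{eq:tc}
\theta_t(v)=\rho_t\,\theta(v),
\end{equation}
for a rate process $\rho_t\ge0$ and the exponent $\theta$ of a L\'evy process
$L$. The target is then $r_t=\rho_t/\int_0^1\rho_s\,ds$. This agrees with the
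previous definition when $L$ has a Brownian part.

Suppose the volatility has smoothness $\alpha$, and the jumps have activity
$\beta$. Throughout, we write
\[
a=\frac{\alpha}{2\alpha+1},\qquad \beta_0=\frac{2-\beta}2.
\]
Without jumps, the minimax rate is $n^{-1/4}$ for $V$ \citep{GJ}, and $n^{-a/2}$
for $c_t$ \citep{MSH,Reiss}; adaptive estimates are given by \citet{HMSH}.

The closest work to ours is \citet{Bull}, who allows both noise and jumps. For
$\alpha\ge\frac12$, he estimates $r_t$ at rate $n^{-a/2}$ in the model
\eqref{eq:tc}, provided $L$ has a Brownian part. In the model \eqref{eq:sm} he
obtains the rate $n^{-a/2}\vee n^{-\beta_0/2}$ for $c_t$ and $r_t$. He leaves
open whether the second term is necessary, and suggests that it is optimal up to
logarithms.

Later work with noise includes \citet{FW}, who use truncation, and \citet{JT}
and \citet{LL}, who obtain faster rates when the infinite-variation jumps are
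close to stable. We know of no lower bound which reflects the combined effect of
noise and general jumps. Pure-jump models have likewise been studied mainly
under stable-like assumptions; see \citet{TT} and \citet{YCL}.

More is known without noise. \citet{JR} show that the minimax rate for $V$ is
$n^{-1/2}\vee(n\log n)^{-\beta_0}$ over L\'evy processes. Recently, \citet{Liu}
has shown that the logarithm can still be gained when $\nu_t$ is continuous at
the sampling scale, but not when jumps may react to the price between
observations.

In the following, we will settle the noisy problem. Over Bull's class, the
minimax rate for $c_t$ and $r_t$ is
\[
n^{-a/2}\vee(\sqrt n\log n)^{-\beta_0}.
\]
His rate is therefore right in its power of $n$, but can be improved by a factor
$(\log n)^{\beta_0}$ whenever $\beta_0<a$. For semimartingale volatility, this
means $\frac32<\beta<2$. If we drop his smoothness assumption on $\nu_t$, the
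minimax rate becomes exactly $n^{-a/2}\vee n^{-\beta_0/2}$. Both results hold for
all $\alpha>0$, and have analogues for $V$.

We will also remove the need for a Brownian part in \eqref{eq:tc}. To each L\'evy
process we attach an effective sample size $n_*$, and give a single estimate
which recovers $r_t$ at rate $n_*^{-a}$. For a symmetric $\gamma$-stable process,
$n_*\asymp n^{\gamma/(2+\gamma)}$, and we show that the rate is optimal.

Our estimates follow Bull's three stages of pre-averaging, taking logarithms of
local characteristic functions, and smoothing. The main change is to replace the
exponential $\exp(i\sum q_kY_k)$ by a product of linear factors, a device
familiar from the martingale central limit theorem of \citet{McL}. The noise then
cancels in expectation, so its variance need not be smooth, or even estimated.
The use of logarithmically growing frequencies is due to \citet{JR}.

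For the lower bounds, we first show that the L\'evy measures of \citet{JR} are
hidden by noise at a much lower frequency than without it. We then give a noisy
counterpart of the reactive jumps of \citet{Liu}, in which the jumps respond to
the error of a Kalman filter. Jump martingales with Gaussian marginals go back at
least to \citet{HK}.

We define our estimates in Section~\ref{sec:est}, and our models in
Section~\ref{sec:mod}. Results are stated in Section~\ref{sec:con}, and proved in
Section~\ref{sec:proofs}.

\section{Local product estimates}\label{sec:est}

We begin with pre-averaging. Fix an integer $m\ge\sqrt n$ and a frequency $U>0$,
and set $\Delta=3m/n$. A \emph{bin} is a run of $3m$ observations
$Y_j,\dots,Y_{j+3m-1}$, and starts at time $s=j/n$. Let $\overline Y$ be the mean
of its first $m$ observations. Write the rest as $Y_{(1)},\dots,Y_{(2m)}$, made
at times $t_1<\dots<t_{2m}$. We define the weights
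\[
q_k=\begin{cases}-U/m,&k\le m,\\ U/m,&k>m,\end{cases}\qquad
p_k=-\sum_{k'\le k}q_{k'}=\frac Um\min(k,2m-k),
\]
and the statistics
\[
\Pi_s=\prod_{k=1}^{2m}\bigl(1+iq_k(Y_{(k)}-\overline Y)\bigr),\qquad
\wh\Pi_s=\Pi_s1(\abs{\Pi_s}\le\Delta^{-1/2}).
\]
We will see that $\wh\Pi_s$ has conditional mean close to
$\exp(n^{-1}\sum_{k<2m}\theta_s(p_k))$, whatever the law of the noise.

We next take logarithms. Divide $[0,1]$ into $n_2$ \emph{blocks}
$I_l=[l,l+1)/n_2$, the last being closed. In block $l$, place
$n_1=\lfloor1/(n_2\Delta)\rfloor$ consecutive bins, beginning with the first
observation in $I_l$, and let $\wh\varphi_l$ be the mean of their statistics
$\wh\Pi_s$. Given $\Lambda\ge1$, set
\[
\wh\lambda_l=F(\wh\varphi_l),\qquad
F(y)=-\log(y)\,1\bigl(\tfrac12e^{-\Lambda}\le\abs y\le2,\ \abs{\arg y}\le2\bigr),
\]
using the principal branch.

Finally, we smooth. Fix an integer order $N\ge\alpha$, and a window
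$N\le w\le n_2$. Given a sequence $\wh z_l$, fit a polynomial of degree $N-1$ by
least squares to the terms with indices $l-w,\dots,l-1$, or $0,\dots,w-1$ if
$l<w$. Let $\wt z_l^{\,w}$ be its value at $l$, and set $\wt z_t=\wt z_l^{\,w}$
for $t\in I_l$. With $\alpha_1=\alpha\wedge\frac12$, our default choices are
\begin{equation}\label{eq:tune}
n_2=\lceil\Delta^{-1/(2\alpha_1+1)}\rceil,\qquad
w=N\lceil n_2\Delta^{1/(2\alpha+1)}\rceil.
\end{equation}
The \emph{normalisation} of $\wt z$ is $\Re(\wt z_t/\int_0^1\wt z_s\,ds)$,
projected onto $[0,D/C]$. Here $C$ and $D$ are the bounds defining our models
below. Any final estimate left undefined by these rules is set to one.

\paragraph{Volatility.}
In the model \eqref{eq:sm}, we take
\[
m=\lceil\sqrt n\rceil,\qquad U=u\sqrt m,\qquad \Lambda=K_0u^2,
\]
where $1\le u^2\le\log n$, and $K_0$ is a large constant depending on $D$. Set
\[
\wh c_l=\Re\wh\lambda_l/\omega,\qquad \omega=\frac1{2n}\sum_kp_k^2\asymp u^2.
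\]
We let $\wt c_t$ be the smoothed sequence, and $\wh V$ the mean of the $\wh c_l$,
both projected onto $[0,D]$. We let $\wt r_t$ be the normalisation of $\wt c_t$.

\paragraph{Time-change.}
In the model \eqref{eq:tc}, the right bin length depends on $L$, so we choose it
from the data. Let $\tau,\tau'>0$ be small constants depending on $C$ and $D$.
For $m=2^j\lceil\sqrt n\rceil\le n/3$, $j\ge0$, take $U=\tau\sqrt m$ and
$\Lambda=1$, and let $\wh\varphi(m)$ be the value of $\wh\varphi_0$ when $n_2=1$.
Let $\wh m$ be the smallest such $m$ with
\[
\abs{1-\wh\varphi(m)}\ge\tau'.
\]
We let $r^*_t$ be the normalisation of $\wt\lambda_t$, computed with $m=\wh m$
and \eqref{eq:tune}.

\section{Semimartingale and time-change classes}\label{sec:mod}

We use the filtered setting of \citet{Bull}. The process $X_t$ is an It\=o
semimartingale with exponent \eqref{eq:sm} under both a filtration $\F_t$ and its
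right-continuous version $\F_t^+$, and its characteristics are progressively
measurable. Fix $0<C<D$. Our only assumption on the noise is that $\eps_j$ is
$\F^+_{j/n}$-measurable, with
\[
\E[\eps_j\mid\F_{j/n}]=0,\qquad \E[\eps_j^2\mid\F_{j/n}]\le D.
\]
We write $\E_s=\E[\,\cdot\mid\F_s]$, $\norm Z_{(s)}=(\E_s\abs Z^2)^{1/2}$ and
$\norm Z=(\E\abs Z^2)^{1/2}$. The norm of $L^2[0,1]$ is $\norm\cdot_2$.

\begin{definition}
For $\alpha>0$, let $\alpha_0=\alpha\wedge1$, and let $k$ be the largest integer
below $\alpha$. An adapted complex process $Z_t$ is in $\I^\alpha(D)$ if
$\abs{Z_t}\le D$, it is $k$ times differentiable, and for $s\le t$,
\[
\norm{Z_t-Z_s}_{(s)}\le D(t-s)^{\alpha_0},\qquad
\norm{Z^{(k)}_t-Z^{(k)}_s}_{(s)}\le D(t-s)^{\alpha-k}.
\]
\end{definition}

\begin{definition}
For $\beta\in[0,2]$, the \emph{unrestricted} class $\cU$ consists of the models
with
\[
\abs{b_t}\le D,\qquad c\in\I^\alpha(D),\qquad V\ge C,\qquad
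\int_\R(1\wedge\abs x^\beta)\,\nu_t(dx)\le D.
\]
The \emph{regular} class $\cR$ further requires, if $\beta>1$, that
$\int f\,d\nu_t\in\I^{\alpha_1}(D)$ for all measurable $f$ with
$\abs{f(x)}\le1\wedge x^2$.
\end{definition}

For $\alpha\ge\frac12$, the class $\cR$ contains Bull's class
$\mathcal S^{\alpha,\beta}(C,D)$. The latter also requires that $c_t\ge C$, that
the noise variance and the integrals $\int f\,d\nu_t$ above have smoothness
$\alpha$, and that $\E_{j/n}\eps_j^4\le D^2$.

\begin{definition}
Let $L$ be a non-zero L\'evy process, whose triplet satisfies
$\abs b+c+\int(1\wedge x^2)\,\nu(dx)\le D$. The class $\cT$ consists of the models
\eqref{eq:tc} with $\rho\in\I^\alpha(D)$ and $\int_0^1\rho_t\,dt\ge C$. We set
\[
H(U)=\sup_{\abs v\le U}\abs{\theta(v)},
\]
and define the \emph{effective sample size} $n_*$ as the unique positive solution
of
\[
n_*=H\bigl(\sqrt{n/n_*}\bigr).
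\]
\end{definition}

Roughly, $1/n_*$ is the time taken for the movement of $L$ to exceed the error in
an average of the observations. If $H(U)\asymp U^\gamma$ for large $U$, then
$n_*\asymp n^{\gamma/(2+\gamma)}$.

\section{Convergence results}\label{sec:con}

We begin with the semimartingale model. We define the jump term
\[
J_n=(\sqrt n\log n)^{-\beta_0}\ \text{ for the class }\cR,\qquad
J_n=n^{-\beta_0/2}\ \text{ for the class }\cU.
\]

\begin{theorem}\label{thm:sm}
Let $\alpha>0$ and $\beta\in[0,2]$. For a suitable choice of $u$, uniformly over
$\cR$ or $\cU$ respectively, and over $t\in[0,1]$,
\[
\norm{\wt c_t-c_t}+\norm{\wt r_t-r_t}=O(n^{-a/2}\vee J_n).
\]
If $\alpha\ge\frac12$, then for a suitable choice of $u$, also
$\norm{\wh V-V}=O(n^{-1/4}\vee J_n)$.
\end{theorem}

We turn next to the time-changed model.

\begin{theorem}\label{thm:tc}
Let $\alpha>0$. There is a constant $K$, depending only on $\alpha,N,C$ and $D$,
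such that for every $L$, every model in $\cT$, and all $t\in[0,1]$,
\[
\norm{r^*_t-r_t}\le Kn_*^{-a}.
\]
\end{theorem}

Integrating over $t$, both theorems also bound the $L^2$ risk. If $c\ge C$, then
$n_*\ge\sqrt{Cn/2}$, and we recover Bull's rate $n^{-a/2}$. For a normal inverse
Gaussian process, $n_*\asymp n^{1/3}$, and for a CGMY process of index
$\gamma\in(1,2)$, $n_*\asymp n^{\gamma/(2+\gamma)}$.

In general, $n_*\to\infty$ unless $\theta$ is bounded, that is, unless $L$ is
compound Poisson. In that case, different positive deterministic rates give
equivalent laws for $X$, so no estimate is consistent.

The estimate $r^*_t$ does not use $L$, but the tuning of our estimates does
depend on $\alpha$ and $\beta$. In $L^2$, this dependence can be removed at no
cost, not even a logarithmic one.

\begin{theorem}\label{thm:ad}
Fix $N$. For each of the three families $\cR$, $\cU$ and $\cT$, there are
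estimates depending only on $N$, $C$ and $D$ which attain the above rates for $c$
and $r$ in $L^2$ risk (for $r$ alone in $\cT$), simultaneously for all
$\alpha\in[\frac12,N]$, all $\beta\in[0,2]$, and all $L$.
\end{theorem}

Finally, we give lower bounds. We call $\psi_n$ a \emph{lower rate} for a loss
$\ell$ if, for some $\kappa>0$ and all large $n$, every estimate has
$\P(\ell\ge\kappa\psi_n)\ge\kappa$ in some model of the class. For $c$ and $r$,
the loss may be the $L^2$ error, or the error at any fixed $t_0\in[0,1]$.

\begin{theorem}\label{thm:lb}
Let $\alpha>0$ and $\beta\in[0,2]$. The following hold even for i.i.d.\ Gaussian
noise of known variance.
\begin{enumerate}
\item[(i)] Over $\cR$ or $\cU$ respectively, $n^{-a/2}\vee J_n$ is a lower rate
for $c$ and $r$, and $n^{-1/4}\vee J_n$ is a lower rate for $V$. When
$\alpha\ge\frac12$, the bounds for $\cR$ hold already over Bull's class
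$\mathcal S^{\alpha,\beta}(C,D)$.
\item[(ii)] If $L$ is symmetric $\gamma$-stable, $\gamma\in(0,2]$, then
$n_*^{-a}\asymp n^{-a\gamma/(2+\gamma)}$ is a lower rate for $r$ over $\cT$.
\end{enumerate}
\end{theorem}

The rates of Theorem~\ref{thm:sm} are thus exactly minimax. The rate of
Theorem~\ref{thm:tc} is minimax over any family of processes which contains a
symmetric $\gamma$-stable one, and satisfies $H(U)\gtrsim U^\gamma$ uniformly for
large $U$.

We note two limitations. Theorem~\ref{thm:tc} is not sharp for every individual
$L$: for a pure drift, the problem is to estimate the derivative of a regression
function, which can be done faster. We do not know whether it is sharp for every
symmetric $L$. Also, unlike Bull's estimates, ours use the bounds $C$ and $D$, and
we consider only bounded classes.

\section{Proofs}\label{sec:proofs}

We study the preliminary estimates in Section~\ref{sec:pre}, and prove the upper
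and lower bounds in Sections~\ref{sec:up} and~\ref{sec:low}. Technical lemmas are
proved in Section~\ref{sec:tech}. We write $K$ for constants, and $A$ for factors
of the form $e^{K\Lambda}$ with $K$ depending only on $D$; both may change from
line to line.

\subsection{Proofs on preliminary estimates}\label{sec:pre}

In all our models, $\abs{b_t}+c_t+\int(1\wedge x^2)\,d\nu_t$ is bounded in terms
of $D$. For a bin starting at $s$, set
\[
\Gamma_s=-\sum_{k=1}^{2m-1}\int_{t_k}^{t_{k+1}}\theta_t(p_k)\,dt.
\]
In this subsection we assume the following, for an adapted process $\lambda_t$
and a number $\eta\in[\Delta^{\alpha_1},1]$.
\begin{enumerate}
\item[(A1)] $U^2\le\Lambda m$, and $\Delta\abs{\theta_t(v)}\le\Lambda$ for
$\abs v\le U$.
\item[(A2)] $\abs{\lambda_t}\le\Lambda$, $\Re\lambda_t\ge0$,
$\abs{\Im\lambda_t}\le1$, and
$\norm{\lambda_t-\lambda_s}_{(s)}\le\Lambda(t-s)^{\alpha_1}$ for $s\le t$.
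\item[(A3)] $\norm{\Gamma_s-\lambda_s}_{(s)}\le\Lambda\eta$ for every bin.
\end{enumerate}

\begin{lemma}\label{lem:bin}
We have $\E_s\abs{\wh\Pi_s}^2\le A$, and
$\abs{\E_s\wh\Pi_s-e^{-\lambda_s}}\le A\eta$.
\end{lemma}

\begin{proof}
Let $\eps_{(k)}$ be the noise in $Y_{(k)}$, and $\xi_k=X_{t_k}-\overline Y$, which
is $\F_{t_k}$-measurable. Then
\[
\Pi_s=W\prod_k(1+iq_k\xi_k),\qquad
W=\prod_k\Bigl(1+\frac{iq_k\eps_{(k)}}{1+iq_k\xi_k}\Bigr).
\]
Given $\F_{t_k}$, the $k$-th factor of $W$ has mean one, and second absolute
moment at most $1+Dq_k^2$. As $\sum q_k^2\le2\Lambda$, we have
$\E_s\abs W^2\le A$.

We compare $\Pi_s$ with
\[
\Pi^\circ=W\exp\Bigl(i\sum_kq_k\xi_k\Bigr)
=W\prod_{k<2m}\exp\bigl(ip_k(X_{t_{k+1}}-X_{t_k})\bigr),
\]
where we have summed by parts. For each $v$, the process
$\exp(ivX_t-\int_0^t\theta_{t'}(v)\,dt')$ is a local $\F_t^+$-martingale
\citep[Corollary II.2.48]{JS}, and being bounded, is a martingale. Hence
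$\Pi^\circ e^{\Gamma_s}$ is a product of alternating noise and price factors, with
mean one given $\F_{t_k}$ and $\F_{t_k}^+$ respectively. Each is measurable before
the next is revealed, so $\E_s[\Pi^\circ e^{\Gamma_s}]=1$. Since
$\abs{\Gamma_s},\abs{\lambda_s}\le\Lambda$, we deduce from (A3) that
\begin{equation}\label{eq:ideal}
\abs{\E_s\Pi^\circ-e^{-\lambda_s}}
=\abs{\E_s[\Pi^\circ(1-e^{\Gamma_s-\lambda_s})]}
\le A\norm W_{(s)}\norm{\Gamma_s-\lambda_s}_{(s)}\le A\eta.
\end{equation}

Now let $\xi=\max_k\abs{\xi_k}$. This is at most
$2\sup_{t\in[s,s+\Delta]}\abs{X_t-X_s}$, plus the modulus of a mean of $m$ noises.
A jump of size at least one occurs in $[s,s+\Delta]$ with conditional probability
$O(\Delta)$. Applying Doob's inequality to the rest of $X$, and using
$1/m\le\Delta$, we obtain
\[
\E_s[1\wedge\xi^2]\le K\Delta.
\]
For real $x$, we have $\abs{(1+ix)e^{-ix}-1}\le x^2/2$. On the event
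$G=\{\xi\le1\}$, therefore,
\[
\abs{\Pi_s-\Pi^\circ}\le\abs W(e^{\Lambda\xi^2}-1)\le A\abs W\xi^2,\qquad
\abs{\Pi_s}\le A\abs W.
\]
It follows that $\E_s\abs{\wh\Pi_s}^2\le A+\Delta^{-1}\P(G^c\mid\F_s)\le A$.
Moreover,
\[
\abs{\wh\Pi_s-\Pi^\circ}\le1_G\bigl(A\abs W\xi^2+\Delta^{1/2}A\abs W^2\bigr)
+1_{G^c}\bigl(\Delta^{-1/2}+\abs W\bigr).
\]
By Cauchy--Schwarz, the right side has conditional mean at most
$A\Delta^{1/2}\le A\eta$. We conclude using \eqref{eq:ideal}.
\end{proof}

\begin{lemma}\label{lem:block}
Suppose $n_1\ge1$, and let $s_0=l/n_2$, $v=n_1^{-1}+n_2^{-2\alpha_1}$.
\begin{enumerate}
\item[(i)] $\norm{\wh\varphi_l-n_2\int_{I_l}e^{-\lambda_t}\,dt}_{(s_0)}\le
A(n_1^{-1/2}+\eta)$.
\item[(ii)] The error $e_l=\wh\lambda_l-n_2\int_{I_l}\lambda_t\,dt$ is
$\F_{(l+1)/n_2}$-measurable, with
\[
\abs{\E_{s_0}e_l}\le A(v+\eta),\qquad \E_{s_0}\abs{e_l}^2\le A(v+\eta^2).
\]
\end{enumerate}
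\end{lemma}

\begin{proof}
All observations used lie in $I_l$, before time $(l+1)/n_2$, which gives
measurability. Write $\operatorname{av}$ for an average over the starting times
$s$ of the bins in the block. The union of the intervals $[s,s+\Delta)$ differs
from $I_l$ by a set of length at most $2\Delta$. So by (A2), for $Z=\lambda$ or
$Z=e^{-\lambda}$,
\begin{equation}\label{eq:riem}
\norm[\Big]{\operatorname{av}Z_s-n_2\int_{I_l}Z_t\,dt}_{(s_0)}\le
A(\Delta^{\alpha_1}+n_1^{-1}).
\end{equation}
By Lemma~\ref{lem:bin},
\begin{equation}\label{eq:dec}
\wh\varphi_l=\operatorname{av}e^{-\lambda_s}+\zeta+O(A\eta),
\end{equation}
where $\zeta$ is an average of martingale differences, with $\E_{s_0}\zeta=0$ and
$\E_{s_0}\abs\zeta^2\le A/n_1$. This proves (i).

Let $y_0=e^{-\lambda_{s_0}}$. From (A2) and \eqref{eq:dec}, we have
$\E_{s_0}\abs{\wh\varphi_l-y_0}^2\le A(v+\eta^2)$. The function $F$ equals $-\log$
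on the disc of radius $\abs{y_0}/2$ about $y_0$, and is bounded by $\Lambda+3$
everywhere. Hence for all $y$,
\[
\abs{F(y)-\lambda_{s_0}}\le A\abs{y-y_0},\qquad
\abs[\Big]{F(y)-\lambda_{s_0}+\frac{y-y_0}{y_0}}\le A\abs{y-y_0}^2.
\]
The first inequality, with (A2), bounds $\E_{s_0}\abs{e_l}^2$. For the mean, we
also expand
\[
e^{-\lambda_s}=y_0-y_0(\lambda_s-\lambda_{s_0})
+O(A\abs{\lambda_s-\lambda_{s_0}}^2).
\]
Substituting this into \eqref{eq:dec}, the second inequality gives
\[
\E_{s_0}[\wh\lambda_l-\operatorname{av}\lambda_s]=O(A(v+\eta)),
\]
and \eqref{eq:riem} completes the proof.
\end{proof}

\subsection{Proofs of convergence rates}\label{sec:up}

From now on, $n_2$ is given by \eqref{eq:tune} unless stated otherwise. For small
$\Delta$, we then have
\begin{equation}\label{eq:sizes}
v\asymp n_1^{-1}\lesssim\Delta^a,\qquad n_2^{-\alpha_0}\lesssim\Delta^a,\qquad
\Delta^{\alpha_1}\le\Delta^a.
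\end{equation}
The following is the usual bound for local polynomials \citep{Tsy}.

\begin{lemma}\label{lem:smooth}
Let $z\in\I^\alpha(K)$, and $\wh z_l=n_2\int_{I_l}z_t\,dt+d_l+e_l$, where
$\abs{d_l}\le d$, and $e_l$ satisfies the conclusions of
Lemma~\ref{lem:block}(ii). Then for $N\le w\le n_2$ and $t\in I_l$,
\[
\norm{\wt z_l^{\,w}-z_t}\lesssim(w/n_2)^\alpha+d
+A\bigl((wn_1)^{-1/2}+\Delta^a+\eta\bigr).
\]
For $w$ as in \eqref{eq:tune}, this is $O(d+A(\Delta^a+\eta))$.
\end{lemma}

\begin{proof}
We have $\wt z_l^{\,w}=\sum_{l'}W_{l'}\wh z_{l'}$, for $w$ deterministic weights
which reproduce polynomials of degree below $N$. They satisfy
$\abs{W_{l'}}\le K/w$, since the Gram matrices
$(w^{-1}\sum_{j=1}^w(j/w)^{k+k'})_{0\le k,k'<N}$ are invertible for $w\ge N$, and
converge to an invertible limit.

Replacing the block averages of $z$ by $z_{l'/n_2}$, and $z_t$ by $z_{l/n_2}$,
costs $O(n_2^{-\alpha_0})$. By Taylor's theorem with integral remainder,
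$\norm{\sum W_{l'}z_{l'/n_2}-z_{l/n_2}}\lesssim(w/n_2)^\alpha$. The $d_{l'}$
contribute $O(d)$, and the conditional means of the $e_{l'}$ contribute
$O(A(n_1^{-1}+\eta))$. The centred $e_{l'}$ are orthogonal, and contribute
$O(A((wn_1)^{-1/2}+\eta))$. We conclude using \eqref{eq:sizes}, noting that under
\eqref{eq:tune}, $(w/n_2)^\alpha\asymp(wn_1)^{-1/2}\asymp\Delta^a$.
\end{proof}

We will also need to pass to normalised quantities. Suppose
$r_t=z_t/\int z\in[0,D/C]$, where $\abs{\int z}\ge\kappa$ for a constant
$\kappa>0$. Then the normalisation $\wt r$ of $\wt z$ satisfies
\begin{equation}\label{eq:norm}
\abs{\wt r_t-r_t}\lesssim\abs{\wt z_t-z_t}+\norm{\wt z-z}_2.
\end{equation}
If $\norm{\wt z-z}_2>\kappa/2$, this holds because both $\wt r_t$ and $r_t$ are
bounded. Otherwise, it follows from
$\wt z_t/\int\wt z-r_t=(\wt z_t-z_t-r_t\int(\wt z-z))/\int\wt z$.

\begin{proof}[Proof of Theorem~\ref{thm:sm}]
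As the estimates are bounded, we may assume that $\beta<2$ and $n$ is large. We
have $\Delta\asymp n^{-1/2}$ and $\Delta U^2\asymp u^2$. For $\abs v\le U$,
elementary bounds on the integrand in \eqref{eq:sm} give
\begin{equation}\label{eq:jump}
\abs{b_tv}+\abs{\vartheta_t(v)}\le KU^{\beta\vee1},\qquad
0\le-\Re\vartheta_t(v)\le KU^\beta.
\end{equation}
In particular, (A1) holds for large $K_0$. We verify (A2) and (A3) in two ways,
increasing $K_0$ if necessary.

(a) On $\cU$, take $\lambda_t=\omega c_t$. By \eqref{eq:jump},
\[
\norm{\Gamma_s-\lambda_s}_{(s)}\le
K(u^2\Delta^{\alpha_1}+\Delta U^{\beta\vee1})\le
Ku^2\Delta^{\alpha_1\wedge\beta_0}.
\]
So (A2) and (A3) hold with $\eta=\Delta^{\alpha_1\wedge\beta_0}$. We set $d=0$.

(b) On $\cR$ with $\beta>1$, take
$\lambda_t=\omega c_t-n^{-1}\sum_{k<2m}\vartheta_t(p_k)$. The integrand defining
$\vartheta_t(v)$ is at most $2U^2(1\wedge x^2)$ in modulus, so
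\[
\norm{\vartheta_t(v)-\vartheta_s(v)}_{(s)}\le2DU^2(t-s)^{\alpha_1}.
\]
The drift contributes $O(\Delta U)=O(u\Delta^{1/2})$ to $\Gamma_s$, and
$\abs{\Im\lambda_t}\le Ku^2\Delta^{\beta_0}\to0$. So (A2) and (A3) hold with
$\eta=\Delta^{\alpha_1}$. By \eqref{eq:jump},
\[
\abs{\Re\lambda_t/\omega-c_t}\le d=K(u^2\sqrt n)^{-\beta_0}.
\]

In either case, Lemma~\ref{lem:block} shows that the $\wh c_l$ satisfy the
conditions of Lemma~\ref{lem:smooth} with $z=c$. Thus
\begin{equation}\label{eq:main}
\norm{\wt c_t-c_t}\lesssim e^{Ku^2}(\Delta^a+\eta)+d.
\end{equation}
On $\cU$, or on $\cR$ with $\beta_0\ge a$, we take $u=1$ and use (a). On $\cR$
with $\beta_0<a$, we have $\beta>1$; we use (b), with $u^2=\epsilon\log n$ and
$K\epsilon<(a-\beta_0)/2$. The first term in \eqref{eq:main} is then $o(J_n)$, and
the second $O(J_n)$. The bound for $\wt r_t$ follows from \eqref{eq:norm}.

If $\alpha\ge\frac12$, then $n_1\asymp n_2\asymp\Delta^{-1/2}$. Averaging the
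$\wh c_l$, and again separating conditional means from orthogonal terms, we
obtain
\[
\norm{\wh V-V}\lesssim e^{Ku^2}(\Delta^{1/2}+\eta)+d.
\]
We then argue as before, with $\frac12$ in place of $a$.
\end{proof}

For the time-changed model, set $\Theta=-n^{-1}\sum_{k<2m}\theta(p_k)$. The next
lemma shows that $\Theta$ is never much smaller than its trivial bound.

\begin{lemma}\label{lem:levy}
We have $H(2U)\le4H(U)$. Also, for an absolute constant $\kappa_0>0$, and
$1\le U\le m$,
\[
\kappa_0\Delta H(U)-K\Delta\le\abs\Theta\le\Delta H(U).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
As $r^*$ is bounded, we may assume $n_*$ exceeds a large constant. Since
$H(U)\le K(1+U^2)$, we have $n_*\lesssim\sqrt n$, so $n$ is also large.

For $m=2^j\lceil\sqrt n\rceil$, let $h(m)=\Delta H(\tau\sqrt m)$. By
Lemma~\ref{lem:levy},
\[
2h(m)\le h(2m)\le8h(m).
\]
Let $h_0=C/(8D^2)$. We have $h(\lceil\sqrt n\rceil)\le K(\tau^2+n^{-1/2})$, so we
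can fix $\tau\le1$ making this less than $h_0$. Let $m^+$ be the first $m$ with
$h(m)\ge h_0$; then $h(m^+)\le8h_0$.

The function $xH(\sqrt x)$ grows at least linearly, equals $n$ at $x=n/n_*$, and
is of order $n$ at $x=m^+$. Hence $m^+\asymp n/n_*$, and
$\Delta(m^+)\asymp1/n_*$. In particular $m^+\le n/3$, and by
Lemma~\ref{lem:levy}, $\abs{\Theta(m^+)}\ge\kappa_0h_0/2$.

For $m\le m^+$, we have $Dh(m)\le C/D\le1$. Thus (A1)--(A3) hold with
\[
\lambda_t=\rho_t\Theta\in\I^\alpha(1),\qquad \Lambda=1,\qquad
\eta=\Delta^{\alpha_1}.
\]
Let $\varphi(m)=\int_0^1e^{-\rho_t\Theta}\,dt$. When $\Re z\ge0$, we have
$\abs{e^{-z}-1}\le\abs z$ and $\abs{e^{-z}-1+z}\le\abs z^2/2$. As
$\abs\Theta\le C/D^2$, we deduce that
\[
C\abs\Theta/2\le\abs{1-\varphi(m)}\le D\abs\Theta.
\]
Set $\tau'=C\kappa_0h_0/8$, so that $\abs{1-\varphi(m^+)}\ge2\tau'$. Let $E$ be
the event that $\abs{\wh\varphi(m)-\varphi(m)}<\tau'/2$ for all $m\le m^+$. Using
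Lemma~\ref{lem:block}(i) with $n_2=1$, and Chebyshev's inequality,
\[
\P(E^c)\lesssim\sum_{m\le m^+}\Delta(m)^{2\alpha_1}\lesssim n_*^{-2a}.
\]

On $E$, the choice $\wh m$ lies in the deterministic set
\[
\mathcal M=\{m\le m^+:\abs{\Theta(m)}\ge\tau'/(2D)\}.
\]
Each $m\in\mathcal M$ has $h(m)\asymp1$, so $\mathcal M$ has boundedly many
elements, all with $\Delta\asymp1/n_*$. For each of them,
Lemmas~\ref{lem:block} and~\ref{lem:smooth} give
$\norm{\wt\lambda_t-\lambda_t}\lesssim n_*^{-a}$. As
$\abs{\int\lambda}\ge C\tau'/(2D)$, we may apply \eqref{eq:norm}. Summing the
squared errors over $\mathcal M$, and adding $K\P(E^c)$, gives the result.
\end{proof}

To adapt, we will select among predictors by their squared prediction error, as
in hold-out methods \citep{Weg}. For sequences indexed by $N\le l<n_2$, write
$\abs x_*^2=n_2^{-1}\sum_l\abs{x_l}^2$.

\begin{lemma}\label{lem:sel}
Let $Z_l$ be $\F_{(l+1)/n_2}$-measurable, with mean $g_l$ and variance at most
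$v_0$ given $\F_{l/n_2}$. Let $f^1_l,\dots,f^J_l$ be $\F_{l/n_2}$-measurable, and
bounded by a constant. If $\wh f$ minimises $\abs{Z-f^j}_*$ over the $f^j$, then
\[
\E\abs{\wh f-g}_*^2\lesssim\min_j\E\abs{f^j-g}_*^2+\frac{Jv_0\log n_2}{n_2}
+\frac1{n_2^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
For $\alpha\ge\frac12$, the choice $n_2=\lceil\Delta^{-1/2}\rceil$ does not depend
on $\alpha$. We first consider $\cR$, and may again assume $\beta<2$.

As candidates, take $f_l=\wt c_l^{\,w\wedge l}$, projected onto $[0,D]$, for
$w\in\{N,2N,4N,\dots\}$ and $u^2\in\{1,2,4,\dots\}$ in their allowed ranges. There
are $J\lesssim\log^2n_2$ of these, and $f_l$ uses only blocks before $l$.

Let $\psi_n=n^{-a/2}\vee J_n$, and $c^\circ_l=c_{l/n_2}$. Some candidate has $w$
and $u^2$ within a factor of two below the choices in Theorem~\ref{thm:sm}. By
Lemma~\ref{lem:smooth}, shortening the window to $w\wedge l$ adds at most
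\[
An_2^{-1}\sum_l(ln_1)^{-1}\lesssim A\Delta\log n_2\lesssim A\Delta^{2a}
\]
to the bound on its mean squared error. So this candidate has
$\E\abs{f-c^\circ}_*^2\lesssim\psi_n^2$.

To compare the candidates, let $Z_l=\wh c_l$, computed at a frequency
$u^2=1\vee\epsilon_*\log n$. Choose $\epsilon_*$, depending only on $N$ and $D$,
so that here $A\lesssim\Delta^{-1/(4N+2)}$. Using (a) if $\beta\le1$, and (b)
otherwise, we have $\eta=\Delta^{1/2}$. Lemma~\ref{lem:block} gives
$v_0\lesssim A\Delta^{1/2}$, and
\[
\norm{g_l-c^\circ_l}\lesssim n_2^{-\alpha_0}+d+A\Delta^{1/2}\lesssim\psi_n,
\]
since $a\le\frac12-\frac1{4N+2}$. The remainder in Lemma~\ref{lem:sel} is
$O(A\Delta\log^3n_2)=O(\Delta^{2a})$. Thus
$\E\abs{\wh f-c^\circ}_*^2\lesssim\psi_n^2$.

We estimate $c_t$ by $\wh f_l$ on $I_l$ for $l\ge N$. On the first $N$ blocks, we
use $\wh c_l$ with $u=1$; by (a), these contribute
$O(n_2^{-1}(\Delta^{1/2}+\Delta^{2\beta_0}))=O(\psi_n^2)$ to the squared risk.
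Replacing $c^\circ_l$ by $c_t$ costs $O(n_2^{-2\alpha_0})$. This proves the result
for $c$, and \eqref{eq:norm} gives it for $r$.

On $\cU$, we use $u=1$ for both the candidates and $Z_l$. Then $A$ is constant,
$\eta=\Delta^{\frac12\wedge\beta_0}\lesssim\psi_n$, and the same bounds hold.

On $\cT$, for each $m$ we take $Z_l=\wh\lambda_l$, and the candidates
$\wt\lambda_l^{\,w\wedge l}$ projected onto the unit disc. We use $\wh\lambda_l$
on the first $N$ blocks. For $m\in\mathcal M$, $A$ is constant and
$\eta=\Delta^{1/2}$, so the same bounds give $L^2$ risk $O(n_*^{-a})$ for
$\lambda$. As $\wh m$ does not depend on $\alpha$, we conclude as in
Theorem~\ref{thm:tc}.
\end{proof}

\subsection{Proofs of lower bounds}\label{sec:low}

We take the $\eps_j$ to be i.i.d.\ $N(0,\sigma^2)$, with $\sigma^2=D/2$. We let
$\F_t$ be generated by $X$ up to time $t$, and the $\eps_j$ with $j/n<t$. Set
$c_0=(C+D)/2$, and let $\epsilon>0$ be a small constant. For $1\le j<n$, let
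$\mathbf 1_j\in\R^n$ be the indicator of the indices $\{j,\dots,n-1\}$, so that
\[
Y=X_0(1,\dots,1)+\sum_j(X_{j/n}-X_{(j-1)/n})\mathbf 1_j+\eps.
\]
We use the standard two-point and Assouad arguments \citep[Chapter 2]{Tsy}. Our
first lemma extends the Gaussian bounds of \citet{MSH} to stable processes.

\begin{lemma}\label{lem:kl}
Let $L$ be symmetric $\gamma$-stable, and $X_0=0$. Let $\rho,\rho'$ be
deterministic rates in $[C,D]$, which agree outside an interval of length $h$, and
differ by at most $\delta$. For small $\delta$, the Kullback--Leibler divergence
between the laws of $Y$ is $O(\delta^2(1+hn^{\gamma/(2+\gamma)}))$.
\end{lemma}

The next two lemmas show that jumps can hide a change in the volatility. In both,
$g(t)=1+\cos2\pi(t-t_0)$, $s^2=\sigma\sqrt{c_0/n}$, and $n$ is large.

\begin{lemma}\label{lem:reg}
Let $\beta\in(1,2]$. For some $\delta\asymp(\sqrt n\log n)^{-\beta_0}$, there are
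two models in $\cR$, with volatilities $c_0$ and $c_0+\delta g$, whose laws for
$Y$ are at total variation distance $O(1/n)$. For $\alpha\ge\frac12$, both lie in
$\mathcal S^{\alpha,\beta}(C,D)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the function whose Fourier transform $\wh\Phi$ is even, smooth,
equal to one on $[-1,1]$, and zero outside $[-2,2]$. Set
\[
U^2=32s^{-2}\log n,\qquad \delta=\epsilon U^{\beta-2}.
\]
Following \citet{JR}, let $\nu^\pm$ be the positive and negative parts of the
symmetric signed measure $\delta U\Phi(Ux)x^{-2}\,dx$. As $\beta>1$,
\[
\int\abs x^\beta\,(\nu^++\nu^-)(dx)
=\epsilon\int\abs{\Phi(x)}\abs x^{\beta-2}\,dx=O(\epsilon).
\]
The function $\int(1-\cos vx)(\nu^+-\nu^-)(dx)$ is even, vanishes at zero, and has
second derivative $\delta\wh\Phi(v/U)$. It therefore equals $\delta v^2/2$ for
$\abs v\le U$.

Our models have $X_0=0$, and characteristics
\[
(0,\ c_0,\ g(t)\nu^+)\qquad\text{and}\qquad(0,\ c_0+\delta g(t),\ g(t)\nu^-).
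\]
For small $\epsilon$, they lie in the stated classes. In each,
$X=\sqrt{c_0}B+Z$, for a Brownian motion $B$ and an independent process $Z$ with
independent increments. If $\mu_j,\mu_j'$ are the laws of the $j$-th increment of
$Z$ in the two models, their characteristic functions agree on $[-U,U]$.

Let $\Sigma$ be the covariance of the Gaussian vector
$G=(\sqrt{c_0}B_{j/n}+\eps_j)_j$. We claim that
\begin{equation}\label{eq:extract}
\Sigma\ge s^2\mathbf 1_j\mathbf 1_j^T,\qquad 1\le j<n.
\end{equation}
Indeed, for $x\in\R^n$ let $y_j=x^T\mathbf 1_j$, $1\le j<n$, and $y_n=0$. In
Euclidean norms,
\[
y_j^2=\sum_{k\ge j}x_k(y_k+y_{k+1})\le2\abs x\abs y
\le s^{-2}\Bigl(\frac{c_0}n\abs y^2+\sigma^2\abs x^2\Bigr)=s^{-2}x^T\Sigma x.
\]

We now pass from one model to the other by replacing $\mu_j$ with $\mu_j'$, one
index at a time. By \eqref{eq:extract}, $G$ is in law the sum of
$N(0,s^2)\mathbf 1_j$ and an independent Gaussian vector. The $j$-th replacement
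thus moves the law of $Y$ by at most $\norm{(\mu_j-\mu_j')*\phi}_1$, where $\phi$
is the $N(0,s^2)$ density.

Let $\phi^\circ$ have Fourier transform $e^{-s^2v^2/2}\wh\Phi(2v/U)$. This is
supported in $[-U,U]$, so $(\mu_j-\mu'_j)*\phi^\circ=0$, and
\[
\norm{(\mu_j-\mu_j')*\phi}_1\le2\norm{\phi-\phi^\circ}_1.
\]
To bound the right side, rescale by $s$. We obtain a function $f$ with transform
$e^{-v^2/2}(1-\wh\Phi(2v/sU))$, which vanishes for $\abs v\le sU/2$. By
Cauchy--Schwarz and Plancherel's identity,
\[
\norm f_1\lesssim\norm{\wh f}_{L^2(\R)}+\norm{\wh f'}_{L^2(\R)}
\lesssim e^{-s^2U^2/16}=n^{-2}.
\]
Summing over $j$ gives the result.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $\beta\in[0,2]$, and $\delta=\epsilon n^{-\beta_0/2}$. There are two models in
$\cU$, with volatilities $c_0$ and $c_0+\delta g$, in which $Y$ has the same law.
\end{lemma}

\begin{proof}
In both models, $X_0\sim N(0,s^2)$. The first is continuous and driftless, with
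volatility $c_0+\delta g(t)$. By the Kalman filter, for $t\in[j,j+1]/n$, the law
of $X_t$ given $Y_0,\dots,Y_j$ is $N(\wh X_j,P_t)$. Here $\wh X_j$ is a linear
function of $Y_0,\dots,Y_j$, and $P_t$ is deterministic. It satisfies
$P_t'=c_0+\delta g(t)$ between observations, and at each observation is updated
by $P\mapsto P\sigma^2/(P+\sigma^2)$.

If $P\ge s^2$ before an update, then afterwards
$P\ge s^2-s^4/\sigma^2=s^2-c_0/n$, and so $P\ge s^2$ before the next. By
induction, $P_t\ge s^2/2$ throughout.

For $P>0$, define a Markov kernel $\mathcal K_P$ which sends $z$ to
\[
z'=\pm\sqrt{z^2+P\chi},\qquad \chi\sim\chi^2_2,
\]
with the sign randomised, given $\chi$, so that $z'$ has mean $z$. The jump $z'-z$
then has mean zero and variance $2P$, for every $z$. Let $\phi_P$ be the $N(0,P)$
density. If $z\sim\phi_P$, then $z'$ is symmetric, with $z'^2/P\sim\chi^2_3$. Its
density is thus
\begin{equation}\label{eq:kernel}
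(\phi_P\mathcal K_P)(z)=\frac{z^2}P\phi_P(z)=\phi_P(z)+P\phi_P''(z).
\end{equation}

In the second model, we compute $\wh X_j$ from the observations by the same linear
function. On $(j,j+1]/n$, we let $Z_t=X_t-\wh X_j$ move as a Brownian motion with
volatility $c_0$, and jump according to $\mathcal K_{P_t}$ at rate
\[
\pi_t=\frac{\delta g(t)}{2P_t}.
\]
The jumps are centred, and $\int x^2\,\nu_t(dx)=\delta g(t)$. The drift is
therefore $b_t=-\int_{\abs x\ge1}x\,\nu_t(dx)$, which is at most $2\delta$ in
modulus. By Jensen's inequality,
\[
\int(1\wedge\abs x^\beta)\,\nu_t(dx)\le\pi_t(2P_t)^{\beta/2}
\le2\delta s^{-2\beta_0}=O(\epsilon).
\]
Both models thus lie in $\cU$ for small $\epsilon$.

Suppose the law of $X_{j/n}$ given $Y_0,\dots,Y_{j-1}$ is the same in both models,
as it is when $j=0$. Then so are the conditional law of $Y_j$, and the law of
$X_{j/n}$ given $Y_0,\dots,Y_j$. In the second model, the conditional law $f_t$ of
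$Z_t$ given $Y_0,\dots,Y_j$ solves the mild form of
\[
\partial_tf_t=\tfrac12c_0f_t''+\pi_t(f_t\mathcal K_{P_t}-f_t).
\]
As $\pi_t$ is bounded, the solution is unique, by Gronwall's inequality in total
variation. By \eqref{eq:kernel},
\[
\pi_t(\phi_{P_t}\mathcal K_{P_t}-\phi_{P_t})=\tfrac12\delta g(t)\phi_{P_t}'',
\]
so the solution is $\phi_{P_t}$. The two conditional laws therefore agree at time
$(j+1)/n$, and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We begin with (ii). Let $\Psi$ be smooth and supported in $[-\frac12,\frac12]$,
with $\Psi(0)=1$ and $\int\Psi=0$. Set $J=\lceil n_*^{1/(2\alpha+1)}\rceil$,
$h=1/J$, and
\[
\rho^x_t=c_0+\epsilon h^\alpha\sum_{j=1}^Jx_j\Psi(t/h-j+\tfrac12),\qquad
x\in\{0,1\}^J.
\]
For small $\epsilon$, these rates lie in $\I^\alpha(D)$ and $[C,D]$, and have
$r^x=\rho^x/c_0$. By Lemma~\ref{lem:kl}, neighbouring vertices have divergence
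$O(\epsilon^2)$, and so total variation distance at most $\frac12$.

Given an estimate, let $\wh x$ index the nearest $r^x$ in $L^2$. By Assouad's
lemma, for some $x$ the Hamming distance from $\wh x$ to $x$ has mean at least
$J/4$. It is therefore at least $J/8$ with probability at least $\frac18$, and on
this event the $L^2$ error is $\gtrsim h^\alpha\asymp n_*^{-a}$.

For the error at $t_0$, we compare the rates $c_0$ and
$c_0+\epsilon h^\alpha\Psi((t-t_0)/h)$. Their divergence is $O(\epsilon^2)$. Their
integrals differ by $O(h^{\alpha+1})$, so the values of $r_{t_0}$ differ by order
$h^\alpha$.

For (i), take $L$ to be standard Brownian motion, so that $c_t=\rho_t$. The above
models then lie in all the stated classes, and give the lower rate $n^{-a/2}$ for
$c$ and $r$. Comparing the constants $c_0$ and $c_0+\epsilon n^{-1/4}$ likewise
gives $n^{-1/4}$ for $V$.

It remains to obtain $J_n$. On $\cR$ with $\beta\le1$, we have $J_n\le n^{-1/4}$,
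and there is nothing to prove. Otherwise, we use Lemma~\ref{lem:reg}
or~\ref{lem:rough}. In their two models, $c$ differs by $\delta g$, $V$ by
$\delta$, and $r$ by $\delta(g-1)/(c_0+\delta)$. All these differences are of
order $\delta\asymp J_n$, both in $L^2$ and at $t_0$.
\end{proof}

\subsection{Technical proofs}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:levy}]
For any L\'evy exponent, $\abs\theta^{1/2}$ is subadditive \citep[\S7]{BF}, which
gives the first claim. The upper bound on $\abs\Theta$ is immediate. For the lower
bound, set
\[
G=cU^2+\int(1\wedge U^2x^2)\,\nu(dx),\qquad
b_U=b-\int_{1/U\le\abs x<1}x\,\nu(dx).
\]
For $\abs v\le U$, we have $\abs{\theta(v)-ivb_U}\le2G$. As $\sum_kp_k=mU$, it
follows that
\begin{equation}\label{eq:drift}
(n/m)\abs\Theta\ge U\abs{b_U}-4G\ge H(U)-6G.
\end{equation}

Next, for $\abs y\le1$ and an absolute constant $\kappa>0$,
\[
\frac1m\sum_{k=1}^m(1-\cos ky)\ge\kappa(1\wedge m^2y^2).
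\]
If $m\abs y\le\pi$, this follows from $1-\cos ky\ge2k^2y^2/\pi^2$. Otherwise, it
follows from $\abs{\sum_k\cos ky}\le1/\abs{\sin(y/2)}\le0.7m$. We apply this with
$y=Ux/m$ for $\abs x\le1$, and note that $\nu(\abs x>1)\le D$. Reducing $\kappa$
to account for the Brownian part, we obtain
\[
(n/m)\Re\Theta\ge\kappa(G-D).
\]
With \eqref{eq:drift}, this gives $H(U)\le(1+6/\kappa)(n/m)\abs\Theta+6D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sel}]
Fix an index $j_0$, and set
\[
d^j=f^j-f^{j_0},\qquad S_j=n_2^{-1}\Re\sum_l(Z_l-g_l)\overline{d^j_l},\qquad
T_j=\frac{S_j^2}{\abs{d^j}_*^2+n_2^{-2}}.
\]
If $\wh f=f^j$, then by minimality,
\[
\abs{\wh f-g}_*^2\le\abs{f^{j_0}-g}_*^2+2S_j
\le\abs{f^{j_0}-g}_*^2+\tfrac14(\abs{d^j}_*^2+n_2^{-2})+4T_j.
\]
Since $\abs{d^j}_*^2\le2\abs{\wh f-g}_*^2+2\abs{f^{j_0}-g}_*^2$, we deduce that
\[
\abs{\wh f-g}_*^2\le3\abs{f^{j_0}-g}_*^2+n_2^{-2}+8\sum_{j=1}^JT_j.
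\]

For $x>0$, multiply the $l$-th term of $S_j$ by the predictable indicator that
$n_2^{-1}\sum_{l'\le l}\abs{d^j_{l'}}^2\le x^2$. This leaves $S_j$ unchanged when
$\abs{d^j}_*\le x$, so by orthogonality,
\[
\E[S_j^21(\abs{d^j}_*\le x)]\le v_0x^2/n_2.
\]
Summing over the $O(\log n_2)$ values $x=2^k/n_2$ needed to cover the range of
$\abs{d^j}_*$, we obtain $\E T_j\lesssim v_0\log(n_2)/n_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kl}]
Write $\theta(v)=-k\abs v^\gamma$, and $R_j=k\int_{(j-1)/n}^{j/n}\rho_t\,dt$. Let
$S_j$ be i.i.d.\ positive variables with $\E e^{-zS_j}=e^{-(2z)^{\gamma/2}}$.
Given the $S_j$, we may take the increments of $X$ to be independent $N(0,v_j)$,
where $v_j=R_j^{2/\gamma}S_j$.

Under $\rho'$, the variances instead satisfy $\abs{v_j'/v_j-1}\le\delta'$, where
$\delta'=K\delta\le\frac12$. They are unchanged outside a set $I$ of at most
$nh+2$ consecutive indices. We reveal all the $S_j$, and the increments outside
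$I$. These have the same law in both models, and revealing them can only increase
the divergence.

We must then compare centred Gaussians with covariances $\Sigma+\sigma^2$ and
$\Sigma'+\sigma^2$, where $\Sigma=\sum_{j\in I}v_j\mathbf 1_j\mathbf 1_j^T$. Set
\[
Q=\Sigma(\Sigma+\sigma^2)^{-1},\qquad
T=(\Sigma+\sigma^2)^{-1/2}(\Sigma'-\Sigma)(\Sigma+\sigma^2)^{-1/2}.
\]
Then $0\le Q\le1$, and $-\delta'Q\le T\le\delta'Q$. In an eigenbasis of $T$, its
eigenvalues thus satisfy $\abs{\tau_k}\le\delta'Q_{kk}\le\frac12$. The conditional
divergence is
\[
\tfrac12\sum_k(\tau_k-\log(1+\tau_k))\le\sum_k\tau_k^2\le\delta'^2\tr Q.
\]

Let $m=\lceil n^{2/(2+\gamma)}\rceil$. Let $E$ be the span of the $\mathbf 1_j$
for every $m$-th index $j\in I$, starting with the first, and for every $j\in I$
with $v_j>1/m$. Each $\mathbf 1_j$, $j\in I$, is within distance $\sqrt m$ of $E$.
Using $Q\le1$ on $E$, and $Q\le\Sigma/\sigma^2$ on its orthogonal complement,
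\[
\tr Q\le\dim E+\sigma^{-2}\sum_{j\in I}v_j\operatorname{dist}(\mathbf 1_j,E)^2
\lesssim1+\frac{\abs I}m+\sum_{j\in I}(1\wedge mv_j).
\]
Finally,
\[
\E[1\wedge mv_j]\le2\E[1-e^{-mv_j}]\le2R_j(2m)^{\gamma/2}\lesssim1/m.
\]
Hence $\E\tr Q\lesssim1+nh/m$, as required.
\end{proof}

\end{document}
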